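\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\gap}{\vspace{5pt}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}{Theorem}

\title{Distinguishing hyperbolic Julia sets by counting preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha\"{\i}ssinsky and Pilgrim found two hyperbolic rational maps whose Julia sets have the same topology and different quasisymmetry classes. We give a short proof of their theorem, based on Koebe's estimates and the pigeonhole principle.
\end{abstract}

\gap

Let $X$ and $Y$ be compact subsets of $\C$. One calls a homeomorphism $h:X\to Y$ {\em quasisymmetric} when, for some homeomorphism $\eta$ of $[0,\infty)$,
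\[ |x-y|\le t\,|x-z| \quad\Longrightarrow\quad |h(x)-h(y)|\le \eta(t)\,|h(x)-h(z)| \]
for all $x,y,z\in X$ and $t>0$. The inverse of such a map is again quasisymmetric, and the notion is unchanged if the spherical metric is used instead.

A rational map $F$ is {\em hyperbolic} when all its critical orbits converge to attracting cycles. Ha\"{\i}ssinsky and Pilgrim asked whether the topology of the Julia set $J_F$ of such a map determines its quasisymmetry class, and showed that it does not \cite[Thm.~1]{HP}. Below, $C$ is the Cantor set.

\begin{mainthm}\label{thm:main}
The Julia sets of the hyperbolic maps $f(z)=z^2+10^{-9}/z^3$ and $g(z)=z^2+10^{-20}/z^4$ are both homeomorphic to $C\times S^1$. No homeomorphism between them is quasisymmetric.
\end{mainthm}

The proof in \cite{HP} has three ingredients. The topology comes from McMullen \cite[\S 7]{McM88}. A quasiconformal conjugacy, provided by \cite[Thm.~A.1]{McM98}, replaces each Julia set by the product of a circle and a self-similar Cantor set. The conformal dimension of this product is then computed by a criterion going back to Pansu \cite{Pansu}. The extensions of Qiu, Yang and Yin \cite{QYY} and of Qiu and Yang \cite{QY} also pass through quasiconformal uniformization and conformal dimension.

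\gap

The proof given here works directly on the Julia sets, and uses no quasiconformal maps, moduli of curve families or conformal dimension. Suppose that two circles of the Julia set lie in an annulus which an iterate maps with degree $d$ onto a fixed annulus. Then the first circle carries $d$ preimages of a point, and these are well separated relative to their distance from the second circle. If the two circles part company at the next step, there is no room for more than a constant times $d$ such points. Hence a quasisymmetric map preserves $d$ up to a bounded factor, and summing over the annuli finishes the proof.

The argument applies to a whole family. Let $p,q\ge2$ be integers and $0<\epsilon<1$. We call $F(z)=z^p+\epsilon/z^q$ {\em admissible} if
\begin{equation}\label{eq:adm}
\Big(1+\frac pq\Big)\Big(\frac{q\epsilon}{p}\Big)^{p/(p+q)}<r,\qquad\text{where } r:=(\epsilon/4)^{1/q}.
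\end{equation}
When $1/p+1/q<1$, this holds for all small $\epsilon$. Let $\lambda(F)$ be the positive root of $p^{-\lambda}+q^{-\lambda}=1$.

\begin{mainthm}\label{thm:family}
Admissible maps are hyperbolic, with Julia sets homeomorphic to $C\times S^1$. If $F$ and $G$ are admissible and there is a quasisymmetric homeomorphism $J_F\to J_G$, then $\lambda(F)=\lambda(G)$.
\end{mainthm}

Taking $p=q=3,4,5,\ldots$ gives infinitely many quasisymmetry classes. Theorem~\ref{thm:family} also follows from \cite{HP} or \cite{QYY}, where $1+\lambda(F)$ is identified with the conformal dimension; our contribution is the proof. We do not treat the further results of \cite{HP} on conformal dimensions close to $2$.

\gap

Our key estimate, Proposition~\ref{prop:key}, is analogous to results of Dymarz \cite{Dymarz} and of Le Donne and Xie \cite{LX}, which say that quasisymmetric maps of certain fibered spaces are bi-Lipschitz. The idea of counting points along one fiber, at the scale of its distance to another, appears in \cite[\S 3]{LX}. The fibers there are unbounded, and we do not use these results. Our parametrization of the Julia set adapts Shub's classical argument for expanding maps \cite{Shub}, and the final summation is the usual one for self-similar sets \cite{Moran}.

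In \S\,1 we describe the Julia set of an admissible map. Both theorems are proved in \S\,2.

\section{Annuli and itineraries}

Fix an admissible map $F$, and put
\[ A=\{r<|z|<2\},\qquad d_0=q,\qquad d_1=p. \]

\begin{lemma}\label{lemma:annuli}
The map $F$ is hyperbolic, and $J_F=\bigcap_{n\ge0}F^{-n}(A)$. The set $F^{-1}(A)$ is relatively compact in $A$. It is the disjoint union of two annuli $A_0,A_1$ separating $0$ from $\infty$, and $F:A_j\to A$ is a covering of degree $d_j$.
\end{lemma}

\pf If $|z|\le r$ then $|F(z)|\ge4-1=3$, and if $|z|\ge2$ then $|F(z)|\ge|z|^2-1\ge\frac32|z|$. So $F^{-1}(\overline A)\subset A$, and the orbit of every point outside $A$ tends to $\infty$.

The critical points other than $0$ and $\infty$ satisfy $c^{p+q}=q\epsilon/p$ and $F(c)=(1+p/q)c^p$. Thus \eqref{eq:adm} says that $|F(c)|<r$. All critical orbits therefore tend to $\infty$, and $F$ is hyperbolic. For a hyperbolic map, every orbit in the Fatou set converges to an attracting cycle, and every such cycle attracts a critical point \cite[Thms.~19.1 and 8.6]{Milnor}. Hence the Fatou set is the basin of $\infty$, which gives the formula for $J_F$.

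The only critical value in the disk $V=\{|z|>r\}\cup\{\infty\}$ is $\infty$. So each component of $F^{-1}(V)$ is a disk containing exactly one pole, on which $F$ is a power map in suitable conformal coordinates. There are thus two components, $V_0\ni0$ and $V_1\ni\infty$, of degrees $q$ and $p$. The set $A_j=V_j\cap F^{-1}(A)$ is an annulus separating the pole in $V_j$ from the complement of $V_j$, which contains the other pole. \qed

\gap

For a word $w=w_1\cdots w_n$ in the letters $0,1$, set
\[ A_w=\{z\in A: F^{i-1}(z)\in A_{w_i}\text{ for }1\le i\le n\},\qquad d_w=d_{w_1}\cdots d_{w_n}. \]
Then $F^n:A_w\to A$ is a covering of degree $d_w$, and $A_{w0}$, $A_{w1}$ are disjoint. Every $z\in J_F$ has an {\em itinerary} $\omega$ in the Cantor set $\Sigma=\{0,1\}^{\mathbb N}$, defined by $F^{i-1}(z)\in A_{\omega_i}$ for $i\ge1$. Let $K_\omega$ be the set of points with itinerary $\omega$.

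\begin{prop}\label{prop:top}
The set $J_F$ is homeomorphic to $\Sigma\times\R/\Z$. Its components are the sets $K_\omega$, $\omega\in\Sigma$, and each is a Jordan curve winding once around $0$.
\end{prop}

\pf Let $\Pi(\zeta)=e^{2\pi i\zeta}$. Then $S=\Pi^{-1}(A)$ is a horizontal strip containing $\R$; let $\rho$ be its hyperbolic distance. Since $A_j$ separates $0$ from $\infty$, the map $F\circ\Pi:\Pi^{-1}(A_j)\to A$ is a universal covering. So there are conformal isomorphisms $\varphi_j:S\to\Pi^{-1}(A_j)$ and integers $e_j=\pm d_j$ with
\[ F\circ\Pi\circ\varphi_j=\Pi,\qquad \varphi_j(\zeta+e_j)=\varphi_j(\zeta)+1. \]
Both images lie in a strip $S_*$ with the same center line as $S$ and $\kappa$ times its width, for some $\kappa<1$. On $S_*$, the hyperbolic density of $S$ is at most $\kappa$ times that of $S_*$. By the Schwarz--Pick lemma, each $\varphi_j$ is $\kappa$-Lipschitz for $\rho$.

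The continuous maps $\gamma:\Sigma\times\R\to S$ with $\gamma(\omega,t+1)=\gamma(\omega,t)+1$ form a nonempty complete metric space under the supremum of $\rho$. The formula
\[ (T\gamma)(j\omega,t)=\varphi_j\big(\gamma(\omega,e_jt)\big) \]
defines a contraction $T$ of this space. Let $\gamma$ be its fixed point. By periodicity, $|\gamma(\omega,t)-t|$ is bounded by a constant $B$. Writing $\varphi_w=\varphi_{w_1}\circ\cdots\circ\varphi_{w_n}$ and $e_w=e_{w_1}\cdots e_{w_n}$, we have
\begin{equation}\label{eq:fix}
\gamma(w\tau,t)=\varphi_w\big(\gamma(\tau,e_wt)\big)\qquad(\tau\in\Sigma).
\end{equation}
It follows that the loop $t\mapsto\Pi(\gamma(\omega,t))$, $t\in\R/\Z$, lies in $K_\omega$. It winds once around $0$. We check that it is a bijection onto $K_\omega$. For each $n$, write $\omega=w\tau$ with $w$ of length $n$.

If the loop takes the same value at $t$ and $t'$, we may add an integer to $t'$ so that $\gamma(\omega,t)=\gamma(\omega,t')$. By \eqref{eq:fix}, $\gamma(\tau,e_wt)=\gamma(\tau,e_wt')$, so $d_w|t-t'|\le2B$. Letting $n\to\infty$ gives $t=t'$.

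If $\Pi(\zeta)\in K_\omega$, then $\zeta=\varphi_w(\zeta_n)$ for some $\zeta_n$ with $\Pi(\zeta_n)\in K_\tau$. Put $t_n=\operatorname{Re}\zeta_n$. The points $\zeta_n$ and $\gamma(\tau,t_n)$ lie in $S_*$ and their real parts differ by at most $B$, so their $\rho$-distance is bounded independently of $n$. By \eqref{eq:fix}, $\rho\big(\zeta,\gamma(\omega,t_n/e_w)\big)=O(\kappa^n)$. As the loop has compact image, it passes through $\Pi(\zeta)$.

Thus $\Pi\circ\gamma$ induces a continuous bijection from the compact space $\Sigma\times\R/\Z$ to $J_F$, which is the required homeomorphism. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:family}}

We use Koebe's theorems in the following form.

\begin{lemma}\label{lemma:koebe}
Let $U\subset\C$ be a bounded simply connected domain and $E\subset U$ a compact set. There is $k>0$ such that, for every univalent $\psi:U\to\C$,
\[ |\psi(a)-\psi(b)|\le k\,|a-b|\,|\psi(a)-y|\qquad\text{for all } a,b\in E,\ y\in\C\setminus\psi(U). \]
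\end{lemma}

\pf The distortion theorem \cite[Thm.~1.3]{Pom}, transported to $U$ by a Riemann map, gives $|\psi(a)-\psi(b)|\le k_0|a-b|\,|\psi'(a)|$ with $k_0=k_0(U,E)$. The one-quarter theorem \cite[Cor.~1.4]{Pom} gives $|\psi(a)-y|\ge\frac14|\psi'(a)|\operatorname{dist}(E,\partial U)$. \qed

\gap

We apply the lemma to the two slit annuli and compact subsets
\[ U_+=A\setminus(-\infty,0],\qquad U_-=A\setminus[0,\infty),\qquad E_\pm=\{z\in J_F:\pm\operatorname{Re}z\ge0\}. \]
If $w$ has length $n$, the covering $F^n:A_w\to A$ has exactly $d_w$ inverse branches over each of $U_+$ and $U_-$. Distinct branches over the same domain have disjoint images.

Now let $G$ be a second admissible map, and mark the objects attached to it by primes. Fix $k$ so that Lemma~\ref{lemma:koebe} holds for the four pairs $(U_\pm,E_\pm)$ and $(U'_\pm,E'_\pm)$.

\begin{prop}\label{prop:key}
Let $h:J_F\to J_G$ be a quasisymmetric homeomorphism. There is a constant $M$ such that, for every word $w$, some word $v$ satisfies
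\[ h(J_F\cap A_w)\subset A'_v\qquad\text{and}\qquad d_w\le M\,d'_v. \]
\end{prop}

\pf Choose $\delta>0$ with $k\delta\,\eta(2k)<1$. Cover $J_G$ by finitely many sets $P_1,\ldots,P_N$ of diameter at most $\delta$, each contained in $E'_+$ or in $E'_-$. These choices do not depend on $w$.

The set $J_F\cap A_w$ is a union of more than one component of $J_F$, and $h$ maps components onto components. So the itineraries of the points of $h(J_F\cap A_w)$ have a longest common prefix $v$, possibly empty, and there are $\omega,\tau\in\Sigma$ with
\[ h(K_{w\omega})\subset A'_{v0},\qquad h(K_{w\tau})\subset A'_{v1}. \]

By Proposition~\ref{prop:top}, the positive real axis contains points $a\in K_\omega$ and $b\in K_\tau$. They lie in $E_+$, and $|a-b|<2$. The $d_w$ inverse branches $\psi_i:U_+\to A_w$ yield points
\[ x_i=\psi_i(a)\in K_{w\omega},\qquad y_i=\psi_i(b)\in K_{w\tau}. \]
For $j\ne i$ we have $x_j\notin\psi_i(U_+)$, so $|x_i-y_i|\le2k|x_i-x_j|$ by Lemma~\ref{lemma:koebe}. Hence
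\begin{equation}\label{eq:sep}
|h(x_i)-h(y_i)|\le\eta(2k)\,|h(x_i)-h(x_j)|\qquad(i\ne j).
\end{equation}

The points $h(x_i)$ lie in $J_G\cap A'_{v0}$. This set is covered by the $Nd'_{v0}$ sets $\psi(P_l)$, where $\psi:U'_\pm\to A'_{v0}$ runs over the inverse branches and the sign is fixed for each $l$ so that $P_l\subset E'_\pm$. Suppose that one set $\psi(P_l)$ contains both $h(x_i)$ and $h(x_j)$, with $i\ne j$. The point $h(y_i)$ lies in $A'_{v1}$, hence outside the image of $\psi$. Lemma~\ref{lemma:koebe} then gives
\[ |h(x_i)-h(x_j)|\le k\delta\,|h(x_i)-h(y_i)|, \]
which contradicts \eqref{eq:sep} and the choice of $\delta$. By the pigeonhole principle, $d_w\le Nd'_{v0}=Nd'_0\,d'_v$. Take $M=Nd'_0$. \qed

\gap

\noindent{\bf Proof of Theorem \ref{thm:family}.} The first assertion is contained in Lemma~\ref{lemma:annuli} and Proposition~\ref{prop:top}. Let $h:J_F\to J_G$ be a quasisymmetric homeomorphism, and write $v(w)$ for the word given by Proposition~\ref{prop:key}. Put $\lambda=\lambda(G)$, and give $\Sigma$ the product probability measure with weights $(d'_0)^{-\lambda}$ and $(d'_1)^{-\lambda}$. The set of sequences beginning with $v$ has measure $(d'_v)^{-\lambda}$.

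Fix $n$. The sets $A_w$ with $w$ of length $|w|=n$ cover $J_F$, and $h$ is onto. So every sequence in $\Sigma$ begins with one of the corresponding words $v(w)$, and
\[ 1\le\sum_{|w|=n}(d'_{v(w)})^{-\lambda}\le M^\lambda\sum_{|w|=n}d_w^{-\lambda}=M^\lambda\big(d_0^{-\lambda}+d_1^{-\lambda}\big)^n. \]
Since $n$ is arbitrary, $d_0^{-\lambda}+d_1^{-\lambda}\ge1$, that is, $\lambda(G)\le\lambda(F)$. The same argument for $h^{-1}$ gives equality. \qed

\gap

\noindent{\bf Proof of Theorem \ref{thm:main}.} For $f$ and $g$ respectively, condition \eqref{eq:adm} holds because
\begin{align*}
\tfrac53\,(2.25\cdot10^{-18})^{1/5}&<\tfrac53\cdot3\cdot10^{-4}=5\cdot10^{-4}<(10^{-9}/4)^{1/3},\\
\tfrac32\,(2\cdot10^{-20})^{1/3}&<\tfrac32\cdot3\cdot10^{-7}<10^{-6}<(10^{-20}/4)^{1/4}.
\end{align*}
Since $2^{-s}+4^{-s}<2^{-s}+3^{-s}$ for every $s>0$, we have $\lambda(g)<\lambda(f)$. Theorem~\ref{thm:family} now gives all the assertions. \qed

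\begin{thebibliography}{99}

\bibitem{Dymarz} T. Dymarz, {\em Quasisymmetric maps of boundaries of amenable hyperbolic groups}, arXiv:1404.5099.

\bibitem{HP} P. Ha\"{\i}ssinsky and K. M. Pilgrim, {\em Quasisymmetrically inequivalent hyperbolic Julia sets}, Rev. Mat. Iberoam. {\bf 28} (2012), 1025--1034.

\bibitem{LX} E. Le Donne and X. Xie, {\em Rigidity of fiber-preserving quasisymmetric maps}, arXiv:1501.02391.

\bibitem{McM88} C. T. McMullen, {\em Automorphisms of rational maps}, in Holomorphic Functions and Moduli I, Math. Sci. Res. Inst. Publ. {\bf 10}, Springer, 1988, 31--60.

\bibitem{McM98} C. T. McMullen, {\em Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. {\bf 180} (1998), 247--292.

\bibitem{Milnor} J. Milnor, {\em Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Moran} P. A. P. Moran, {\em Additive functions of intervals and Hausdorff measure}, Proc. Cambridge Philos. Soc. {\bf 42} (1946), 15--23.

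\bibitem{Pansu} P. Pansu, {\em Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 14} (1989), 177--212.

\bibitem{Pom} Ch. Pommerenke, {\em Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{QY} W. Qiu and F. Yang, {\em Quasisymmetric uniformization and Hausdorff dimensions of Cantor circle Julia sets}, Trans. Amer. Math. Soc. {\bf 374} (2021), 5191--5223.

\bibitem{QYY} W. Qiu, F. Yang and Y. Yin, {\em Quasisymmetric geometry of the Julia sets of McMullen maps}, Sci. China Math. {\bf 61} (2018), 2283--2298.

\bibitem{Shub} M. Shub, {\em Endomorphisms of compact differentiable manifolds}, Amer. J. Math. {\bf 91} (1969), 175--199.

\end{thebibliography}

\end{document}
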